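\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\fs}{\mathfrak s}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A degenerate RBM and the method of images]{The Martin boundary of a degenerate reflected Brownian motion by the method of images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a rank-one Brownian motion with outward drift and oblique reflection in the quadrant, Petit found the asymptotics of the Green's functions, the positive harmonic functions and the Martin boundary. We give a short, self-contained proof of these three results. By the method of images, the Green's function is exactly a Gaussian integral of the compensation series. One Taylor expansion then gives its asymptotics in every direction, including the axes and the critical directions.
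\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection*{Context}
Green's functions of reflected Brownian motions in planar cones are usually studied by the kernel method; see \cite{EF} for the half-plane, \cite{FKP} for wedges, and the survey \cite{Fr26}. When the covariance has rank one, the compensation method of Adan, Wessels and Zijm \cite{AWZ} also produces explicit series. It gives the invariant measure of a recurrent model in \cite{FIKR} and the harmonic functions of the killed process in \cite{Fr24}.

The transient reflected process was solved by Petit \cite{Pe}, whose proof is the only one we know of. It continues and iterates a functional equation for three Laplace transforms, inverts a double Laplace transform, and moves three integrals onto curves of steepest descent. The axes require a Tauberian theorem. The directions in which a pole meets the saddle point rely on \cite{FKP}, and harmonic functions are represented through the theory of Kunita and Watanabe \cite{KW}.

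The proof below needs none of these steps. We start from the compensation series $H_s(z)$, let its parameter $s$ be complex, and check directly that the Green's function is
\begin{equation}\label{eq:key}
g^z(w)=\frac1{2\pi i}\int_{i\R}H_s(z)\,e^{-p(s)\cdot w}\,ds .
\end{equation}
The exponent is quadratic in $s$, so this is a Gaussian integral. Our tools are It\^o calculus, Fourier inversion and Cauchy's theorem.

Several ingredients are borrowed, although we prove what we use. The series, the parametrisation $p$, the monotonicity of the sum of the coordinates and the final rescaling come from \cite{Pe}. Minimality is deduced from growth along rays, as in \cite{Fr24,Pe}. For the killed process, \cite{Fr24} identifies the Green's function with a heat kernel between two lines, a setting where image series go back at least to Anderson \cite{An}. A method of images for Robin conditions appears in \cite{CS}. Superposing reflected exponentials and removing the unwanted terms by closing contours is familiar from the Bethe ansatz \cite{Sc,TW}. The approximation of a harmonic function by potentials is classical \cite[Chapter II]{BG}.

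\subsection*{Main results}

\subsubsection*{The process and the assumptions}
Let $R_1=(1,r_1)$ and $R_2=(r_2,1)$. We consider a Markov process in $\R_+^2$ which, when started at $z$, satisfies
\begin{equation}\label{eq:Z}
Z_t=z+(1,-1)B_t+\mu t+R_1L^1_t+R_2L^2_t .
\end{equation}
Here $B$ is a standard real Brownian motion. Each $L^i$ is adapted, continuous and non-decreasing, starts at $0$, and grows only when $Z^i=0$. We assume throughout that
\begin{equation}\label{eq:hyp}
\mu_1,\mu_2>0,\qquad \mu_1+\mu_2=1,\qquad r_1,r_2>-1 .
\end{equation}
The normalisations of the drift and the variances are removed in Section~\ref{sec:gen}. In \cite{Pe} the process is constructed for $|r_1r_2|<1$, following \cite{HR}. We never use this restriction: our proofs apply to any Markov family of solutions of \eqref{eq:Z}.

Write $P_tf(z)=\E_zf(Z_t)$ and $Gf=\int_0^\infty P_tf\,dt$. The Green's function $g^z$ is the density of the measure $f\mapsto Gf(z)$, in the version given by Proposition~\ref{prop:key}. A Borel function $h:\R_+^2\to\R$ is \emph{harmonic} if $P_th=h$ for all $t\ge0$.

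\subsubsection*{Asymptotics of Green's functions}
For $z\in\R_+^2$ and $s\in\C$, put $\|z\|=z_1+z_2$, $\xi(z)=\mu_2z_1-\mu_1z_2$, and
\[
p(s)=\Big(\mu_2s-\frac{s^2}2,\ -\mu_1s-\frac{s^2}2\Big),\qquad
e_s(z)=e^{p(s)\cdot z}=e^{s\xi(z)-s^2\|z\|/2}.
\]
The map $p$ parametrises the parabola $\frac12(x-y)^2+\mu_1x+\mu_2y=0$. To a point $w=r(\cos\alpha,\sin\alpha)$ we attach
\[
u=\|w\|,\qquad \sigma=\frac{\xi(w)}{u}=\fs(\alpha):=\frac{\mu_2\cos\alpha-\mu_1\sin\alpha}{\cos\alpha+\sin\alpha}.
\]
Then
\begin{equation}\label{eq:square}
p(s)\cdot w=\frac u2\big(\sigma^2-(s-\sigma)^2\big),
\end{equation}
so $p(\sigma)$ is the point of the real parabola that lies furthest in the direction $\alpha$. Set
\[
q(w)=\frac{e^{-u\sigma^2/2}}{\sqrt{2\pi u}}
=\frac{e^{-p(\fs(\alpha))\cdot w}}{\sqrt{2\pi r(\cos\alpha+\sin\alpha)}} .
\]
The map $\fs$ is a decreasing bijection from $[0,\pi/2]$ onto $[-\mu_1,\mu_2]$. The critical directions $\alpha^*<\alpha^{**}$ are defined by
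\[
s^*=\frac2{1+r_2},\quad s^{**}=\frac{-2}{1+r_1},\qquad
\fs(\alpha^*)=\min(s^*,\mu_2),\quad \fs(\alpha^{**})=\max(s^{**},-\mu_1).
\]
In particular $\alpha^*>0$ if and only if $s^*<\mu_2$. By \emph{symmetry} we always mean the exchange of the two coordinates. It swaps the indices $1$ and $2$, and sends $(s,s^*,\alpha)$ to $(-s,-s^{**},\pi/2-\alpha)$.

\begin{theorem}[Asymptotics in all directions]\label{th:green}
Let $h_\alpha$ be the functions of Theorem~\ref{th:harm}. As $r\to\infty$ and $\alpha\to\alpha_0$, the following hold locally uniformly in $z\in\R_+^2$.
\begin{enumerate}
\item[(i)] If $\alpha^*<\alpha_0<\alpha^{**}$, or if $s^*=\mu_2$ and $\alpha_0=0$, then
\[ g^z(w)\sim h_{\alpha_0}(z)\,q(w). \]
\item[(ii)] If $s^*<\mu_2$ and $0\le\alpha_0\le\alpha^*$, then
\[
g^z(w)\sim c^*h_{\alpha^*}(z)\,e^{-p(s^*)\cdot w}\,\Phi\big(\sqrt u\,(\sigma-s^*)\big),
\qquad c^*=\frac{2s^*(\mu_2-s^*)}{2\mu_2-s^*}.
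\]
Here $\Phi$ is the standard normal distribution function. The last factor tends to $1$ if $\alpha_0<\alpha^*$.
\item[(iii)] If $s^*>\mu_2$ and $\alpha_0=0$, then
\[
g^z(w)\sim h_0(z)\,\frac{w_2+\ell}{u}\,q(w),\qquad \ell=\frac1{\mu_2}+\frac1{s^*-\mu_2}.
\]
\end{enumerate}
The symmetric statements cover $\alpha_0\in[\alpha^{**},\pi/2]$.
\end{theorem}

\subsubsection*{Explicit harmonic functions}
The reflections $\zeta s=2\mu_2-s$ and $\eta s=-2\mu_1-s$ preserve the first and the second coordinate of $p(s)$, respectively. For $n\in\Z$ let
\[
s_{2n}=s-2n,\qquad s_{2n+1}=2\mu_2+2n-s,
\]
so that $s_{2n+1}=\zeta s_{2n}$ and $s_{2n-1}=\eta s_{2n}$. With $\gamma_i(s)=R_i\cdot p(s)$, define rational functions $\kappa_m$ of $s$ by $\kappa_0=1$ and
\begin{equation}\label{eq:rec}
\begin{aligned}
\kappa_{2n}\gamma_2(s_{2n})+\kappa_{2n+1}\gamma_2(s_{2n+1})&=0,\\
\kappa_{2n}\gamma_1(s_{2n})+\kappa_{2n-1}\gamma_1(s_{2n-1})&=0.
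\end{aligned}
\end{equation}
A product formula is given in \eqref{eq:prod}. Symmetry sends the index $m$ to $-m$. The compensation series and its one-sided version are
\[
H_s(z)=\sum_{m\in\Z}\kappa_m(s)e_{s_m}(z),\qquad U_s(z)=\sum_{m\le0}\kappa_m(s)e_{s_m}(z).
\]
Primes will denote derivatives in $s$.

\begin{theorem}[The functions $h_\alpha$]\label{th:harm}
For $\alpha^*<\alpha<\alpha^{**}$ let $h_\alpha=H_{\fs(\alpha)}$. Let
\[
h_{\alpha^*}=
\begin{cases}
U_{\zeta s^*}&\text{if } s^*<\mu_2,\\
2U_{\mu_2}&\text{if } s^*=\mu_2,\\
-H'_{\mu_2}=\partial_\alpha H_{\fs(\alpha)}\big|_{\alpha=0}&\text{if } s^*>\mu_2,
\end{cases}
\]
and define $h_{\alpha^{**}}$ symmetrically. All these functions are well defined, continuous, strictly positive and harmonic on $\R_+^2$, the origin included.
\end{theorem}

\subsubsection*{The Martin boundary}
The Martin kernel is $k(z,w)=g^z(w)/g^0(w)$. The Martin boundary $\Gamma$ is the set of pointwise limits of $k(\cdot,w_n)$ with $\|w_n\|\to\infty$. As in \cite{Pe}, it carries the metric
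\[
d(f_1,f_2)=\int_{\R_+^2}\frac{|f_1-f_2|}{1+|f_1-f_2|}\,e^{-z_1^2-z_2^2}\,dz .
\]
A harmonic function $h\ge0$ is \emph{minimal} if every harmonic function between $0$ and $h$ is proportional to $h$. Put $K_\alpha=h_\alpha/h_\alpha(0)$.

\begin{theorem}[Martin boundary]\label{th:martin}
The map $\alpha\mapsto K_\alpha$ is a homeomorphism from $[\alpha^*,\alpha^{**}]$ onto $\Gamma$, and every $K_\alpha$ is minimal. The formula $h=\int K_\alpha\,\nu(d\alpha)$ is a bijection between finite measures $\nu$ on $[\alpha^*,\alpha^{**}]$ and non-negative harmonic functions $h$.
\end{theorem}

\begin{rem}[Comparison of statements]
These results contain Theorems 1--3 of \cite{Pe}, where $p(s_m)$ is written $(a_m,b_m)$. They also cover the exceptional directions of its Section 7. We refer to the arXiv version. There, $r_1$ and $r_2$ are interchanged in the displayed definitions of $\alpha^*,\alpha^{**}$, and the two strict inequalities in Theorem 2 are reversed. Our statements agree with the pole criterion $(1+r_2)\mu_2>2$ of its Proposition 3.4. The constants in (ii) and (iii) are computed afresh and do not always coincide with the printed ones. They do not depend on $z$, so they have no effect on $\Gamma$.
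\end{rem}

\subsection*{Plan of the article}
Section~\ref{sec:proc} records three facts about the process, and Section~\ref{sec:series} studies the series. Formula \eqref{eq:key} is proved in Section~\ref{sec:key}. Theorems~\ref{th:green} and~\ref{th:harm} follow in Section~\ref{sec:asy}, and Theorem~\ref{th:martin} in Section~\ref{sec:martin}. Section~\ref{sec:gen} deals with general parameters.

\section{The process and its level lines}\label{sec:proc}

Adding the two coordinates of \eqref{eq:Z} gives
\begin{equation}\label{eq:level}
\|Z_t\|=\|z\|+t+(1+r_1)L^1_t+(1+r_2)L^2_t .
\end{equation}
Thus $\|Z_t\|$ increases strictly, and takes each value $u\ge\|z\|$ at a unique stopping time $T_u\le u-\|z\|$.

\begin{lemma}\label{lem:proc}
\textup{(a)} $\E_ze^{C\|Z_t\|}<\infty$ for all $C,t\ge0$.

\textup{(b)} The process spends zero time on the axes.

\textup{(c)} If $f\ge0$ is Borel and vanishes on the axes, then $Gf(z)=\int_{\|z\|}^\infty\E_zf(Z_{T_u})\,du$.
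\end{lemma}

\begin{proof}
(a) Let $B_t^*=\max_{[0,t]}|B|$ and $r_i^-=\max(-r_i,0)<1$. Skorokhod's lemma \cite[Chapter VI]{RY} says that $L^i_t=\max_{[0,t]}(Z^i-L^i)^-$. Hence $L^1_t\le B_t^*+r_2^-L^2_t$ and $L^2_t\le B_t^*+r_1^-L^1_t$. Adding these gives
\[ (1-r_1^-)L^1_t+(1-r_2^-)L^2_t\le2B_t^*, \]
and $B_t^*$ has all exponential moments.

(b) Since $\langle Z^i\rangle_t=t$, the occupation times formula shows that the occupation measure of $Z^i$ is absolutely continuous.

(c) By \eqref{eq:level}, $f(Z_t)\,dt=f(Z_t)\,d\|Z_t\|$. Substitute $u=\|Z_t\|$.
\end{proof}

\section{The compensation series}\label{sec:series}

\subsection{Convergence}
Since $\mu_1+\mu_2=1$, we have $\gamma_2(s)=s(\zeta s/s^*-1)$ and $\gamma_1(s)=s(1-\eta s/s^{**})$. So \eqref{eq:rec} gives, for $m\ge1$,
\begin{equation}\label{eq:prod}
\kappa_m(s)=\frac s{s_m}
\prod_{0\le2n<m}\Big(1+\frac{2(\mu_2-s^*)}{s^*+2n-s}\Big)
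\prod_{0<2n+1<m}\Big(1+\frac{2(\mu_1+s^{**})}{2\mu_2-s^{**}+2n-s}\Big).
\end{equation}
Let
\[
D_+=\{\Re s<2\mu_2\}\setminus\{s^*\},\qquad D_-=\{\Re s>-2\mu_1\}\setminus\{s^{**}\},\qquad D=D_+\cap D_-.
\]

\begin{lemma}[Bounds on the series]\label{lem:conv}
\textup{(a)} For $m\ge1$, $\kappa_m$ is holomorphic on $D_+$. At distance at least $\delta>0$ from $\C\setminus D_+$, it satisfies $|\kappa_m|\le C_\delta^m$.

\textup{(b)} The series $\sum_{m\ge1}\kappa_m(s)e_{s_m}(z)$ converges locally uniformly on $D_+\times\R_+^2$. Its sum is bounded by $Ce^{C\|z\|}$, locally uniformly in $s$.

The symmetric statements hold for $m\le-1$ on $D_-$.
\end{lemma}

\begin{proof}
(a) All denominators in the two products have modulus at least $\delta$. Moreover $s_m=\pm(s-b)$ with $b\ge2\mu_2$, so $|s/s_m|\le1+b/|s-b|\le2+2\mu_2/\delta$.

(b) Keep $s$ in a compact subset of $D_+$, and put $\beta=s^*-s^{**}>0$. The factors in \eqref{eq:prod} are $1+(\mu_2-s^*)/n+O(n^{-2})$ and $1+(\mu_1+s^{**})/n+O(n^{-2})$, while $s_m=(-1)^{m+1}m+O(1)$. Hence
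\[
\kappa_m=O(m^{-\beta}),\qquad \kappa_{m+1}=\big(-1+O(1/m)\big)\kappa_m .
\]
Both coordinates of $p(s_m)$ are $-m^2/2+O(m)$. So, for large $m$ and all $z\in\R_+^2$,
\[
|e_{s_m}(z)|\le e^{-m^2\|z\|/4},\qquad
|e_{s_{m+1}}(z)-e_{s_m}(z)|\le Cm\|z\|e^{-m^2\|z\|/4}\le 4C/m .
\]
Uniformly in $z$, the general term is therefore $O(m^{-\beta})$, and the sum of two consecutive terms is $O(m^{-1-\beta})$. So the tail of the series converges uniformly and is bounded. The finitely many other terms are bounded by $Ce^{C\|z\|}$.
\end{proof}

Thus $U_s(z)$ and $H_s(z)$ are jointly continuous, and holomorphic in $s$ on $D_-$ and $D$ respectively. We have $(\zeta s)_{-m}=s_{m+1}$, and \eqref{eq:rec} gives $\kappa_{m+1}(s)=\kappa_1(s)\kappa_{-m}(\zeta s)$. Hence, on $D$,
\begin{equation}\label{eq:two}
H_s=U_s+\kappa_1(s)\,U_{\zeta s},\qquad
\kappa_1(s)=-\frac{\gamma_2(s)}{\gamma_2(\zeta s)}=\frac{s\,(\zeta s-s^*)}{(\zeta s)\,(s^*-s)} .
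\end{equation}
This identity accounts for the three cases of Theorem~\ref{th:harm}.
\begin{itemize}
\item If $s^*<\mu_2$, then $H_s-c^*h_{\alpha^*}/(s^*-s)$ is holomorphic at $s^*$.
\item If $s^*=\mu_2$, then $\kappa_1(s)=s/\zeta s$. So $H_s$ is holomorphic at $\mu_2$, with value $h_0$.
\item If $s^*>\mu_2$, then $H_s/\gamma_2(s)$ is holomorphic near $\mu_2$ and changes sign under $\zeta$. Since $\gamma_2'(\mu_2)/\gamma_2(\mu_2)=\ell$, this gives
\begin{equation}\label{eq:odd}
H_{\mu_2}=0,\qquad H'_{\mu_2}=-h_0,\qquad H''_{\mu_2}=-2\ell h_0 .
\end{equation}
\end{itemize}

\subsection{Harmonicity}

\begin{lemma}[Optional stopping]\label{lem:mart}
For $s\in D$, $z\in\R_+^2$ and any bounded stopping time $\tau$, we have $\E_zH_s(Z_\tau)=H_s(z)$. Every $h_\alpha$ is continuous and harmonic.
\end{lemma}

\begin{proof}
On the half-plane $z_1+z_2>0$ the terms of $H_s$ have Gaussian decay in $m$, so we may differentiate term by term. Each term is annihilated by $\frac12(\partial_1-\partial_2)^2+\mu\cdot\nabla$. On the axis $z_2=0$ we have $e_{s_{2n}}=e_{s_{2n+1}}$, so $R_2\cdot\nabla H_s=0$ there by \eqref{eq:rec}. Likewise $R_1\cdot\nabla H_s=0$ on the axis $z_1=0$.

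Let $\|z\|<a<b$. Between $T_a$ and $T_b$ the process stays in a compact set avoiding the origin, so It\^o's formula gives
\[ \E_zH_s(Z_{\tau\wedge T_b})=\E_zH_s(Z_{\tau\wedge T_a}). \]
Let $a\downarrow\|z\|$ and $b\uparrow\infty$. Dominated convergence applies by Lemmas~\ref{lem:proc}(a) and~\ref{lem:conv}(b), and proves the first claim.

It remains to consider the endpoints. In each of the three cases above, $h_{\alpha^*}$ is a constant multiple of a Laurent coefficient of $H_s$ at $\fs(\alpha^*)$. Write this coefficient as an integral over a small circle in $D$. Continuity follows, and so does harmonicity, by Fubini's theorem and the same domination. The case of $h_{\alpha^{**}}$ is symmetric.
\end{proof}

We also need a bound on vertical lines. Fix $\rho,\delta>0$ and keep $s$ at distance at least $\delta$ from $\C\setminus D$. Since $|e_{s_m}(z)|=e_{\Re s_m}(z)\,e^{\|z\|(\Im s)^2/2}$, Lemma~\ref{lem:conv}(a) gives
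\begin{equation}\label{eq:abs}
\sum_{m\in\Z}|\kappa_m(s)e_{s_m}(z)|\le Ce^{\rho(\Im s)^2/2}\qquad\text{for }\|z\|=\rho .
\end{equation}
Lemma~\ref{lem:mart} with $\tau=T_\rho$ then yields
\begin{equation}\label{eq:vert}
|H_s(z)|\le Ce^{\rho(\Im s)^2/2}\qquad\text{for }\|z\|\le\rho .
\end{equation}

\subsection{Growth along rays}
Put $\lambda(\alpha)=\fs(\alpha)$ for $\alpha^*<\alpha<\alpha^{**}$, and $\lambda(\alpha^*)=\zeta\fs(\alpha^*)$, $\lambda(\alpha^{**})=\eta\fs(\alpha^{**})$. The function $\lambda$ is strictly decreasing on $[\alpha^*,\alpha^{**}]$.

\begin{lemma}[Growth rates]\label{lem:growth}
Let $\sigma\in(-\mu_1,\mu_2)$ and $\theta=(\mu_1+\sigma,\mu_2-\sigma)$. For each $\alpha\in[\alpha^*,\alpha^{**}]$, as $u\to\infty$,
\[
h_\alpha(u\theta)=\exp\Big(\frac u2\big(\sigma^2-(\lambda(\alpha)-\sigma)^2\big)+o(u)\Big).
\]
In particular, the functions $h_\alpha$ are linearly independent.
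\end{lemma}

\begin{proof}
We have $\|\theta\|=1$ and $\xi(\theta)=\sigma$. Let $s\in D_-$ with $\Re s>-\mu_1$. The points $s_{-1},s_{-2},\dots$ are obtained from $s$ by reflecting alternately about $-\mu_1$ and $\mu_2$. At each step the real part starts on the same side of the mirror as $\sigma$, so its distance to $\sigma$ increases strictly. By \eqref{eq:square}, $|e_{s_m}(u\theta)/e_s(u\theta)|$ therefore decreases to $0$ as $u\to\infty$, for each $m<0$. Dominating the terms by their values at $u=1$, we get
\[
U_s(u\theta)/e_s(u\theta)\to1\quad\text{locally uniformly in }s .
\]
This settles the case $\alpha=\alpha^*$ when $s^*\le\mu_2$. By \eqref{eq:two} it also settles $\alpha^*<\alpha<\alpha^{**}$, because then $|\zeta s-\sigma|>|s-\sigma|$ for $s=\fs(\alpha)$.

If $s^*>\mu_2$, then \eqref{eq:two} gives $h_0=-2U'_{\mu_2}-\kappa_1'(\mu_2)U_{\mu_2}$. The limit above may be differentiated in $s$, and we obtain $h_0(u\theta)\sim2u(\mu_2-\sigma)e_{\mu_2}(u\theta)$. The case $\alpha=\alpha^{**}$ is symmetric.

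Finally, given finitely many distinct $\alpha$, their growth rates are distinct for all but finitely many $\sigma$. This gives linear independence.
\end{proof}

\section{An exact formula for Green's functions}\label{sec:key}

\begin{prop}[Method of images]\label{prop:key}
For every $z\in\R_+^2$, the Green's measure has a density $g^z\ge0$ which vanishes on $\{\|w\|\le\|z\|\}$. On $\{\|w\|>\|z\|\}$ this density is continuous and is given by \eqref{eq:key}.
\end{prop}

\begin{proof}
Fix $u>\|z\|$. The map $\xi$ identifies the segment $\{\|v\|=u\}$ with $[-\mu_1u,\mu_2u]$. Let $f$ be smooth with compact support in the interior of this interval, and put $\hat f(s)=\int f(x)e^{-sx}dx$. We claim that
\begin{equation}\label{eq:inv}
f(\xi(v))=\frac1{2\pi i}\int_{i\R}H_s(v)\,e^{us^2/2}\hat f(s)\,ds\qquad\text{whenever }v\in\R_+^2,\ \|v\|=u .
\end{equation}
By \eqref{eq:abs} with $\rho=u$, we may integrate term by term. In each term the squares of $s$ cancel:
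\[
e_{s_m}(v)\,e^{us^2/2}=c_me^{s\xi_m},\qquad \xi_{2n}=\xi(v)+2nu,\quad \xi_{2n+1}=2(\mu_2+n)u-\xi(v),
\]
where $c_m$ does not depend on $s$ and $c_0=1$. The $\xi_m$ are the successive mirror images of $\xi(v)$ in the ends of the interval.

The term $m=0$ gives $f(\xi(v))$ by Fourier inversion. For $m\ge1$ we have $\xi_m\ge\mu_2u$, so two integrations by parts give
\[
e^{s\xi_m}\hat f(s)=\frac1{s^2}\int\frac{d^2f}{dx^2}(x)\,e^{s(\xi_m-x)}dx=O(|s|^{-2})\qquad\text{on }\{\Re s\le0\}.
\]
On this half-plane $\kappa_m$ is holomorphic and bounded, by Lemma~\ref{lem:conv}(a). Closing the contour to the left shows that the term vanishes. By symmetry, so do the terms with $m\le-1$. This proves \eqref{eq:inv}.

Now take $v=Z_{T_u}$ in \eqref{eq:inv} and take expectations. By \eqref{eq:abs} and Lemma~\ref{lem:mart},
\[
\E_zf(\xi(Z_{T_u}))=\frac1{2\pi i}\int_{i\R}H_s(z)\,e^{us^2/2}\hat f(s)\,ds .
\]
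By \eqref{eq:vert} with $\|z\|<\rho<u$, the function $H_s(z)e^{us^2/2}$ has Gaussian decay on $i\R$. Hence the right-hand side of \eqref{eq:key} is continuous on $\{\|w\|>\|z\|\}$. By Fubini's theorem, its restriction to $\{\|w\|=u\}$ is the density of $\xi(Z_{T_u})$ on the open interval. In particular it is non-negative. The map $w\mapsto(\|w\|,\xi(w))$ preserves area, so Lemma~\ref{lem:proc}(b) and (c) finish the proof.
\end{proof}

\section{Proof of Theorems \ref{th:green} and \ref{th:harm}}\label{sec:asy}

\subsection{A uniform expansion}
By symmetry, it is enough to let $w\to\infty$ in the sector $0\le\sigma\le\mu_2$. Fix $\rho>0$. All estimates are uniform in this sector and in $\|z\|\le\rho$.

Let $A=c^*h_{\alpha^*}$ if $s^*<\mu_2$, and $A=0$ otherwise. Write
\[ H_s=\frac{A}{s^*-s}+F_s . \]
By the discussion following \eqref{eq:two}, $F_s(z)$ is holomorphic on a strip $-\delta<\Re s<\mu_2+\delta$. For small $\delta$ it obeys the bound \eqref{eq:vert} on the whole strip; near $s^*$ this follows from the maximum principle. We insert this decomposition into \eqref{eq:key}, with $u\ge4\rho$.

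For the polar part, write $(s^*-s)^{-1}=\int_0^\infty e^{(s-s^*)y}dy$ on $i\R$ and compute the Gaussian integral in $s$. The contribution is $A(z)q(w)M(w)$, where
\begin{equation}\label{eq:M}
M(w)=\int_0^\infty e^{(\sigma-s^*)y-y^2/(2u)}dy
=\frac{e^{-p(s^*)\cdot w}}{q(w)}\,\Phi\big(\sqrt u\,(\sigma-s^*)\big).
\end{equation}

For the holomorphic part, move the line of integration to $\Re s=\sigma$. By \eqref{eq:square}, the contribution is
\[ q(w)\,\E\,F_{\sigma+iN/\sqrt u}(z), \]
where $N$ is a standard normal variable. Cauchy's estimates give $|F'''_{\sigma+it}(z)|\le Ce^{\rho t^2}$ for real $t$. The remainder in Taylor's formula of order two at $\sigma$ is thus at most $Cu^{-3/2}|N|^3e^{N^2/4}$, which is integrable. We conclude that
\begin{equation}\label{eq:exp}
\frac{g^z(w)}{q(w)}=A(z)M(w)+F_\sigma(z)-\frac{F''_\sigma(z)}{2u}+O(u^{-3/2}).
\end{equation}

\subsection{The three regimes}
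Let $u\to\infty$ and $\sigma\to\sigma_0=\fs(\alpha_0)$.

\emph{Case} (i). Either $A=0$, or $\sigma_0<s^*$ and $M(w)\to1/(s^*-\sigma_0)$ by dominated convergence. So \eqref{eq:exp} tends to $H_{\sigma_0}(z)=h_{\alpha_0}(z)$.

\emph{Case} (ii). Here $\sigma_0\ge s^*$, so $M(w)\to\infty$ by Fatou's lemma. The other terms are bounded, so \eqref{eq:exp} equals $c^*M(w)\big(h_{\alpha^*}(z)+o(1)\big)$. Now use \eqref{eq:M}.

\emph{Case} (iii). Here $F=H$ and $\mu_2-\sigma=w_2/u\ge0$. By \eqref{eq:odd}, \eqref{eq:exp} equals
\[
\frac{w_2}u\big(h_0(z)+o(1)\big)+\frac\ell u\big(h_0(z)+o(1)\big)=\frac{w_2+\ell}u\big(h_0(z)+o(1)\big).
\]

\subsection{Positivity}
We have just written each $h_\alpha(z)$ as a limit of $g^z(w)$ divided by a positive quantity. Hence $h_\alpha\ge0$.

By \eqref{eq:prod} and symmetry, $\kappa_m(0)=0$ for $m\ne0$, so $H_0\equiv1$. Case (i) with $\sigma=0$ then shows that $g^z(u\mu)>0$ for large $u$. Lemma~\ref{lem:growth} with $\sigma=0$ shows that $h_\alpha(u\mu)>0$ for large $u$. By harmonicity and continuity,
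\[
\int_0^\infty h_\alpha(z)\,dt=Gh_\alpha(z)=\int_{\R_+^2}h_\alpha(w)g^z(w)\,dw>0 .
\]
Therefore $h_\alpha(z)>0$. Together with Lemma~\ref{lem:mart}, this proves Theorem~\ref{th:harm}. It also turns the three estimates above into the equivalences of Theorem~\ref{th:green}. \qed

\section{Martin boundary and minimality}\label{sec:martin}

This section proves Theorem~\ref{th:martin}. Let $I=[\alpha^*,\alpha^{**}]$. For $w\neq0$, let $\bar\alpha(w)$ be the point of $I$ closest to the polar angle of $w$.

\subsection{Identification of the boundary}
By Theorem~\ref{th:green} and the compactness of $[0,\pi/2]$, we have $g^0(w)>0$ for large $\|w\|$, and
\begin{equation}\label{eq:lim}
k(z,w)\to K_\alpha(z)\qquad\text{as }\|w\|\to\infty,\ \bar\alpha(w)\to\alpha .
\end{equation}
This forces $K_\alpha(z)$ to be continuous in $\alpha$. Indeed, given $\alpha_n\to\alpha$ in $I$, choose $w_n$ of angle $\alpha_n$ with $\|w_n\|\ge n$ and $|k(z,w_n)-K_{\alpha_n}(z)|\le1/n$, and apply \eqref{eq:lim} to $(w_n)$. By compactness of $I$, it follows that
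\begin{equation}\label{eq:unif}
k(z,w)-K_{\bar\alpha(w)}(z)\to0\qquad\text{as }\|w\|\to\infty,
\end{equation}
and that $\Gamma=\{K_\alpha:\alpha\in I\}$. No $K_\alpha$ is the kernel of a finite point $w$, since $g^z(w)=0$ for $\|z\|\ge\|w\|$.

The map $\alpha\mapsto K_\alpha$ is continuous for $d$ by dominated convergence, and injective by Lemma~\ref{lem:growth}. Since $I$ is compact, it is a homeomorphism onto $\Gamma$.

\subsection{Integral representation}\label{sec:rep}
If $\nu$ is a finite measure on $I$, then $\int K_\alpha\,\nu(d\alpha)$ is finite, and it is harmonic by Tonelli's theorem. Conversely, let $h\ge0$ be harmonic. Put $\phi_n=h\mathbf 1_{\{\|\cdot\|\le n\}}$ and $f_n=\phi_n-P_1\phi_n$. By \eqref{eq:level}, $G\phi_n\le nh$ and
\[
f_n(z)=\mathbf 1_{\{\|z\|\le n\}}\,\E_z\big[h(Z_1);\,\|Z_1\|>n\big].
\]
Thus $0\le f_n\le h$ and $f_n\to0$ pointwise, whereas
\[ Gf_n=\int_0^1P_t\phi_n\,dt\ \uparrow\ h . \]
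Let $\nu^h_n$ be the image of the measure $f_n(w)g^0(w)\,dw$ under $\bar\alpha$. Its mass is at most $h(0)$. Given $z$ and $\varepsilon>0$, \eqref{eq:unif} provides an integer $b$ such that
\[
\Big|Gf_n(z)-\int_IK_\alpha(z)\,\nu_n^h(d\alpha)\Big|
\le\varepsilon h(0)+\int_{\|w\|\le b}f_n(w)\big(g^z(w)+Cg^0(w)\big)\,dw,
\]
where $C=\max_\alpha K_\alpha(z)$. The last integral tends to $0$ by dominated convergence, because $G\phi_b$ is finite. The sequence $(\nu_n^h)$ has weak limit points since $I$ is compact, and each such limit point $\nu$ satisfies $h=\int K_\alpha\,\nu(d\alpha)$.

\subsection{Minimality and uniqueness}

\begin{lemma}\label{lem:dirac}
If $\alpha_0\in I$ and $K_{\alpha_0}=\int K_\alpha\,\nu(d\alpha)$, then $\nu=\delta_{\alpha_0}$.
\end{lemma}

\begin{proof}
Let $\alpha_1\ne\alpha_0$ be an interior point of $I$, and apply Lemma~\ref{lem:growth} with $\sigma=\lambda(\alpha_1)$. For $\alpha$ in a neighbourhood of $\alpha_1$ we have $|\lambda(\alpha)-\sigma|<|\lambda(\alpha_0)-\sigma|$, so $K_\alpha(u\theta)/K_{\alpha_0}(u\theta)\to\infty$. The $\nu$-integral of this ratio over $I$ is $1$, so the neighbourhood is $\nu$-null by Fatou's lemma. Thus $\nu$ is carried by $\{\alpha^*,\alpha_0,\alpha^{**}\}$, and linear independence concludes.
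\end{proof}

Let $h$ be harmonic with $0\le h\le K_{\alpha_0}$. Both $h$ and $K_{\alpha_0}-h$ have representing measures, and these add up to $\delta_{\alpha_0}$ by Lemma~\ref{lem:dirac}. So $h$ is a multiple of $K_{\alpha_0}$, which proves minimality.

Finally, Section~\ref{sec:rep} and Lemma~\ref{lem:dirac} show that $\nu_n^{K_\alpha}\to\delta_\alpha$ weakly, and these measures have mass at most $1$. If $h=\int K_\alpha\,\nu(d\alpha)$, then Tonelli's theorem and dominated convergence give
\[ \nu_n^h=\int\nu_n^{K_\alpha}\,\nu(d\alpha)\longrightarrow\nu . \]
Hence $h$ determines $\nu$, and Theorem~\ref{th:martin} is proved. \qed

\section{General parameters}\label{sec:gen}

Replace $(1,-1)$ in \eqref{eq:Z} by $(\sigma_1,-\sigma_2)$, with $\sigma_1,\sigma_2>0$. In place of \eqref{eq:hyp}, assume only
\[ \mu_1,\mu_2>0,\qquad r_1>-\sigma_2/\sigma_1,\qquad r_2>-\sigma_1/\sigma_2 . \]
Put $c=\mu_1/\sigma_1+\mu_2/\sigma_2$ and $\Lambda=\operatorname{diag}(c/\sigma_1,c/\sigma_2)$. By Brownian scaling, $\tilde Z_t=\Lambda Z_{t/c^2}$ satisfies \eqref{eq:Z} and \eqref{eq:hyp} with
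\[
\tilde\mu_i=\frac{\mu_i}{c\sigma_i},\qquad \tilde r_1=\frac{\sigma_1}{\sigma_2}r_1,\qquad \tilde r_2=\frac{\sigma_2}{\sigma_1}r_2 .
\]
A change of variables gives $g^z(w)=\tilde g^{\Lambda z}(\Lambda w)/(\sigma_1\sigma_2)$. A function $\tilde h$ is harmonic for $\tilde Z$ if and only if $\tilde h\circ\Lambda$ is harmonic for $Z$. The three theorems therefore carry over to $Z$. Its Martin boundary is minimal and consists of the functions $\tilde K_\alpha\circ\Lambda$, $\alpha\in[\tilde\alpha^*,\tilde\alpha^{**}]$.

\end{document}
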